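# Droplet Singularities and Divergent Backgrounds at Critical End Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice models of a binary fluid are studied near a critical end point, in any dimension $d\ge2$ and at large liquid-gas surface tension. It is proved that a $|t|^{2-\alpha}$ singularity of the spectator-phase boundary forces a second, nonperturbative singularity. Along every analytic curve tangent to the boundary, the Taylor coefficients of the spectator pressure of the Blume-Emery-Griffiths model grow like $(k!)^{\theta}$, with $\theta=1/[(d-1)(2-\alpha)]$. Hence the "regular" parts of the chemical potential and the pressure at coexistence cannot both be analytic. The divergence needs no scaling hypothesis, only unbounded curvature of the boundary. For a finite-range variant on the square lattice no hypothesis is needed: the regular part of the boundary is a divergent series, with even coefficients of order $(k\ln k)^{k/2}$ up to an exponential factor, which is determined in the limit of large tension.

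## 1 Introduction

A binary liquid mixture can reach its demixing point while it coexists with its own vapor. Such a state is a critical end point (CEP). There a line of continuous transitions is cut off by a first-order boundary $g_\sigma$, where $g$ is a nonordering field, and the critical liquid is in equilibrium with a noncritical "spectator" phase $\gamma$.

Fisher and Barbosa [1] argued from scaling that the boundary inherits the singularity of the liquid free energy. If $t$ is a temperature-like distance from the CEP and $\alpha$ is the specific-heat exponent, then
$$g_\sigma\approx g_\sigma^{\rm reg}(t)-X_\pm|t|^{2-\alpha},\qquad t\to0\pm .\tag{1}$$
This has been tested on spherical models [2] and by simulation [3]. Diehl and Smock [4,5] derived it by perturbative field theory, together with the equivalence of critical behavior at the CEP and on the critical line. Kim, Fisher and Barbosa [6] worked out higher-order terms.

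None of these treatments determines the nature of the background $g_\sigma^{\rm reg}$ in a short-range fluid. In [4,5] it is taken to be regular, and in [3] the spectator free energy is taken to be analytic. In [6] the convergence of the noncritical series is left open, and essential singularities are explicitly set aside.

Essential singularities at first-order transitions were predicted by droplet theory [7] and proved by Isakov [8] and by Friedli and Pfister [9]. These theorems do not settle the matter. They require both phases to be small perturbations of ground states, which a critical liquid is not. They also concern paths that *cross* the boundary, whereas the background runs *along* it. In the low-temperature setting the boundary itself is in fact analytic [10].

Here we show that a CEP is different. Because of the singular term in (1), every analytic curve tangent to the boundary enters the liquid region, by an amount $\sim|t|^{2-\alpha}$. Rare droplets of near-critical liquid then make the Taylor coefficients of the spectator pressure along the curve grow like
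$$(k!)^{\theta},\qquad \theta=\frac1{(d-1)(2-\alpha)}\;.\tag{2}$$
So the noncritical phase alone determines $\alpha$, and the backgrounds cannot all be analytic. For $d=3$ and $\alpha\simeq0.11$ one has $\theta\simeq0.265$.

Section 2 defines the models and states the results, and Section 3 proves them. From [8,9] we take the ideas of ordering contours by volume and of showing that large ones contribute with a definite sign. The liquid cannot be treated by a cluster expansion, so we control it by correlation inequalities instead.

## 2 Models

Our first model is the one from which the field theory of [4] is derived, the symmetric Blume-Emery-Griffiths (BEG) model [11] on $\mathbb Z^d$. Spins $S_i=0,\pm1$ have the weight
$$\exp\Big[\sum_{\langle ij\rangle}\big(JS_iS_j+KS_i^2S_j^2\big)+D\sum_iS_i^2\Big].$$
Summing over signs gives the occupied set $A=\{i:S_i\neq0\}$ the weight
$$W(A)=e^{g|A|-\kappa|\partial A|}\,I(A),\qquad g=D+dK,\quad\kappa=K/2 .\tag{3}$$
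Here $|\partial A|$ counts the bonds leaving $A$, and $I(A)$ is the Ising partition function on $A$ with free boundary conditions. We denote the Ising pressure by $p_I(J)$.

Our second model, the *box model*, keeps (3) when $A$ is a union of rectangular boxes no two of which touch, even at a corner. Otherwise $W(A)=0$. This is a finite-range constraint: each elementary cube of $2^d$ sites must meet $A$ in one of its faces (of any dimension) or not at all. Its liquid will turn out to have exactly the pressure $g+p_I(J)$, so its CEP lies at the Ising coupling $J_c$.

In both models let $Z(\Lambda)=\sum_{A\subset\Lambda}W(A)$, and let $p(x)=\lim|\Lambda|^{-1}\ln Z(\Lambda)$ along cubes, with $x=(J,g)$. We fix $0<\delta\le\delta_0(d)$ and then $K\ge K_0(d,\delta)$. The constants in $O(\delta)$ depend only on $d$.

We shall see that for $0\le J\le2$ the density jumps from at most $\delta$ to at least $1-\delta$ at some $g_\sigma(J)$. Fix a point $x_e=(J_e,g_e)$ of this boundary with $0<J_e<1$, and put $t=J-J_e$. Within the gas region $g\le g_\sigma(J)$, the pressure has an asymptotic Taylor series $T(t,g)$ at $x_e$. For a real slope $s$ define
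$$h(t)=g_e+st-g_\sigma(J_e+t),\qquad H(r)=r^2+\max_{|t|\le r}h(t),$$
and for large $k$ let $r_k$ solve $H(r_k)=k^{-1/(d-1)}$. The case of interest is the slope of the tangent at a CEP.

Let $u(t)=g_e+st+\sum_{j\ge2}m_jt^j$ be a real formal series with $|m_j|^{1/j}r_j\to0$. Every convergent series qualifies. Write $T(t,u(t))=\sum_ka_kt^k$. Our results are as follows.

**(A)** *In both models $\limsup_k|a_k|^{1/k}r_k<\infty$. If $H(r)/r^2$ is unbounded as $r\to0$, this upper limit is positive, so the series diverges.*

**(B)** *Suppose that*
$$h(t)\approx X_\pm|t|^{2-\alpha}\,\big|\ln|t|\big|^{\hat\alpha},\qquad X_\pm>0,\tag{4}$$
*with $0<\alpha<1$, or with $\alpha=0$ and $\hat\alpha>0$. Then for all large even $k$ one has $a_k>0$ and*
$$a_k^{1/k}=\frac{1+O(\delta)}{e^{\theta}\,t_k},\qquad\text{where}\quad H(t_k)^{d-1}=\frac{(2-\alpha)\,[(d-1)K]^d}{k}\;.\tag{5}$$

For $\hat\alpha=0$ this is the growth (2). The constant in (5) becomes exact as $K\to\infty$.

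These results constrain the backgrounds. Suppose that, as scaling theory predicts, $g_\sigma$ has an expansion $M(t,\xi_1,\dots,\xi_m)$ to all orders, where $M$ is a formal power series and the $\xi_i$ are nonanalytic terms such as $|t|^{1-\alpha}$ or $t\ln|t|$. Its background is $u(t)=M(t,0)$, and that of the coexistence pressure is $T(t,u(t))$. If $H(r)/r^2$ is unbounded, (A) shows that their coefficients obey
$$\limsup_k\,(|m_k|+|a_k|)^{1/k}\,r_k>0 .\tag{6}$$
In the box model we can single out $g_\sigma^{\rm reg}$.

**(C)** *Take the box model with $J_e=J_c$. Suppose that $p_I=p^{\rm reg}(t)+p^{\rm sing}(t)$, where $p^{\rm reg}$ is analytic and $p^{\rm sing}$ has the form (4). Then $g_\sigma$ has an asymptotic expansion $M(t,p^{\rm sing}(t))$ to all orders. The coefficients $m_k$ of $g_\sigma^{\rm reg}=M(t,0)$ obey the conclusions of (A) and (B) in place of $a_k$. For $d=2$ the supposition is true, and for all large even $k$*
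$$m_k^{1/k}=(1+O(\delta))\Big(\frac{k\ln k}{\pi eK^2}\Big)^{1/2}.\tag{7}$$

## 3 Droplet theory and beyond

We begin with a heuristic that fixes the scales. On the tangent line, a liquid cube of side $R$ in the gas has a weight of roughly $\exp[-dKR^{d-1}+R^dh(t)]$. Dividing by $t^k$ and extremizing in $R$ and $t$ gives $Rh=(d-1)K$ and $R^dh=k/(2-\alpha)$, which leads to (5). To turn this into a proof we must exclude cancellations by other shapes and by interactions between droplets.

Below, $q=d/(d-1)$. The letter $C$ denotes constants independent of $k$ and of the droplet considered, and $[z^k]$ extracts a Taylor coefficient.

**Contours.** Identify a set of sites with the union of the closed unit cubes centered on them. A *droplet* is a finite nonempty set $V$ with connected boundary. We write $v=|V|$ and $n=|\partial V|$, so that $2dv^{1/q}\le n\le2dv$. Let $V^\circ$ consist of the sites of $V$ whose cubes do not touch $\partial V$.

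Each component of the boundary of a finite set bounds a unique droplet. Two droplets are *compatible* if their boundaries are disjoint. In that case either they do not touch, or one lies in the $V^\circ$ of the other. Put
$$Z_{\rm liq}(V)=e^{\kappa n}\sum_{B\subset V^\circ}W(V\setminus B),\qquad w_V=e^{-\kappa n}\,\frac{Z_{\rm liq}(V)}{Z(V^\circ)}\;.$$
Decomposing configurations by their maximal droplets and iterating, as usual [12], gives $Z(V^\circ)=\Xi(V^\circ;w)$. Here $\Xi$ is the sum, over compatible families of droplets in $V^\circ$, of the products of their weights.

Sums over $V$ will be taken modulo translations. At most $C^n$ droplets have boundary $n$. The cluster expansion [13] therefore provides $\tau=\tau(d)$, with $\sum_Ve^{-(\tau-1)n}\le1$, such that the following holds. On the ball $\|w\|=\sup_Ve^{\tau n}|w_V|<1$ of complex translation-invariant weights, there are holomorphic functions $\ln\Xi$, $f$ and $\Phi_V$ with
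$$|f|\le1,\quad|\ln\Xi(V^\circ;w)-vf|\le n,\quad|\Phi_V|\le n,\quad\partial f/\partial w_V=e^{-\Phi_V}.\tag{8}$$
Here $f$ is the cluster sum per site, and $\Phi_V$ is the sum over clusters incompatible with $V$. For $\|w\|\le1/4$, Cauchy's estimate extends the three bounds, up to a constant, to first and second derivatives in $w$.

**The phase boundary.** Density jumps in annealed dilute spin systems have been proved before [14], but we need a quantitative version. We claim that there are $g_\sigma(J)$ and $c=c(d,\delta)$ such that, for $0\le J\le2$,
$$Z_{\rm liq}(V)\le e^{pv+cn}\qquad\text{for all real }g,\tag{9}$$
$$Z(V^\circ)\ge e^{pv-cn}\qquad\text{for }g\le g_\sigma,\tag{10}$$
$$Z_{\rm liq}(V)\ge e^{pv-cn}\qquad\text{for }g>g_\sigma\text{ and }V\text{ a cube},\tag{11}$$
and such that $p$ has slope at least $1-\delta$ in $g$ above $g_\sigma$.

Consider first the BEG model on a large torus $\mathbb T$. A translation-invariant supermodular set function $F$ with $F(\emptyset)=0$ satisfies the Shearer-type inequality
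$$F(U)\le F(\mathbb T)\,|U|/|\mathbb T| .\tag{12}$$
To see this, order the sites, note that $F(U)\le\sum_{i\in U}[F(\{j\le i\})-F(\{j<i\})]$, and average over the translates of $U$.

The ratio $I(A\cup\{i\})/I(A)=\langle2\cosh(J\sum_{j\in A,\,j\sim i}S_j)\rangle_A$ increases with $A$, by Griffiths' inequalities. So $\ln I$ and $\ln W$ are supermodular, and the FKG inequality holds. By the four-functions theorem [15], $\ln Z(U)$ and $\ln Z^*(U)$ are supermodular too, where $Z^*(U)=\sum_{B\subset U}W(\mathbb T\setminus B)/W(\mathbb T)$.

Cutting the Ising bonds across $\partial V$ gives $I(V\setminus B)\le e^{Jn}I(V)I(\mathbb T\setminus B)/I(\mathbb T)$. Applying (12) to $\ln I$ and $\ln Z^*$, we get
$$Z_{\rm liq}(V)\le e^{Jn}e^{gv}I(V)Z^*(V)\le e^{Jn}Z(\mathbb T)^{v/|\mathbb T|},$$
which proves (9).

Let $g_\sigma$ be the supremum of those $g$ at which the left derivative of $p$ is at most $1-\delta$. Let $\rho$ be the density on $\mathbb T$. The shell $V\setminus V^\circ$ has at most $3^dn$ sites, so by FKG the probability that it is empty obeys
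$$Z(V^\circ)\,Z(\mathbb T\setminus V)/Z(\mathbb T)\ge(1-\rho)^{3^dn}.$$
For $g<g_\sigma$, convexity gives $\limsup\rho\le1-\delta$. Applying (12) to $Z(\mathbb T\setminus V)$ then proves (10), which extends to $g_\sigma$ by continuity.

For $g>g_\sigma$ we have $\liminf\rho\ge1-\delta$. Tile $\mathbb T$ by $m$ copies of the cube $V$ and require all shells to be full. FKG gives $\rho^{3^dnm}Z(\mathbb T)\le[e^{Jn}Z_{\rm liq}(V)]^m$, which proves (11).

In the box model, $Z_{\rm liq}(V)=e^{gv}I(V)$ for boxes and vanishes otherwise. For boxes $I(V)\le e^{p_Iv}$, for cubes $I(V)\ge e^{p_Iv-Jn}$, and $p\ge g+p_I$. This gives (9). Following [12], put $\tilde w_V=\min(w_V,e^{-\tau n}/4)$ and $\tilde p=f(\tilde w)$, a bounded continuous function of $g$. Then $Z(V^\circ)\ge e^{\tilde pv-n}$.

Let $g_\sigma$ be the smallest root of $g+p_I=\tilde p$. For $g\le g_\sigma$ we get $w_V\le e^{-(\kappa-1)n}$, hence $\tilde w=w$, $p=\tilde p$, and (10). Since $p=g+p_I$ at $g_\sigma$ and the density is at most 1, we have $p=g+p_I$ for all $g\ge g_\sigma$. This gives (11) and completes the proof of the claim.

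In the gas region of either model, (9) and (10) give $w_V\le e^{-(\kappa-2c)n}$. At real $x$, derivatives of order $j\le2$ obey $|\partial^jw_V|\le(Cv)^jw_V$. So $p=f(w)$ there, and for large $K$ the density is at most $\delta$. Finally, $p$ is $d$-Lipschitz in $J$. Comparing its increments in $g$ at $J$ and at $J'$ gives $(1-2\delta)|g_\sigma(J)-g_\sigma(J')|\le2d|J-J'|$. Thus $h(t)=O(t)$.

**Complex fields.** Let $\ell$ be the affine function whose value at $x_e$ is $p(x_e)$ and whose gradient is $\sum_V(\partial f/\partial w_V)\nabla w_V$, evaluated at $x_e$. Its slope $\rho_\gamma=\partial_g\ell$ is the spectator density, and $|\rho_\gamma|\le\delta$. For $x\in\mathbb C^2$ with $|x-x_e|\le J_e$ put
$$E(x)=(p-\ell)({\rm Re}\,x)+C_0|x-x_e|^2,\qquad e_v(x)=\exp\big[vE(x)-2d\kappa'v^{1/q}\big],$$
where $\kappa'=\kappa-c_1$. The constants $C_0(d)$ and $c_1(d,\delta)$ are fixed below, and $K_0$ is taken so large that $c_1\le\delta\kappa$. The sets $D_v=\{e_v\le1\}$ are convex, decrease with $v$, and contain $x_e$. We claim that on $D_v$ the weights of volume $v$ are holomorphic and obey
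$$e^{\tau n}|\partial^jw_V|\le e_v/4,\qquad j=0,1,2 .\tag{13}$$

Suppose this holds for all smaller volumes, and write $w^{<v}$ for the weights restricted to them. By (8), the first and second derivatives in $x$ of $\ln Z(V^\circ)$ and $\Phi_V(w^{<v})$ are at most $Cv$ on $D_v$. Also by (8), the value and gradient of $\ln Z(V^\circ)$ at $x_e$ differ from those of $v\ell$ by $O(n)$. Hence
$$\ln Z(V^\circ)=v\ell(x)+O(n+v|x-x_e|^2),\tag{14}$$
with constants depending only on $d$. The numerator of $w_V$ is a sum of exponentials with positive coefficients, so $|\partial^jZ_{\rm liq}(V;x)|\le(Cv)^jZ_{\rm liq}(V;{\rm Re}\,x)$. With (9) and a suitable $C_0$ this gives
$$|\partial^jw_V|\le(Cv)^j\,e^{-(\kappa-c-C)n+vE}.$$
Since $v\le n^2$ and $n\ge2dv^{1/q}$, a large $c_1$ yields (13).

Let $\Delta_v=f(w^{\le v})-f(w^{<v})$. From now on $\Phi_V$ means $\Phi_V(w^{<v})$. By (8) and (13), on $D_v$,
$$|\Delta_v|+|\nabla\Delta_v|\le Ce_v,\qquad\Delta_v=\sum_{|V|=v}w_Ve^{-\Phi_V}+O(e_v^2).\tag{15}$$
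In the gas region $p=\sum_v\Delta_v$ and $|\Delta_v|\le C\exp(-v^{1/q})$. Since $E(x)\le C|x-x_e|$, the same bound holds in a complex ball of radius $v^{-1/d}/C$ about $x_e$.

So throughout the gas region, $\Delta_v$ differs from its Taylor polynomial of degree $j-1$ by at most $C_jv^{j/d}\exp(-v^{1/q})|x-x_e|^j$. Inside half the ball this is Cauchy's estimate, and outside it follows by bounding each term. Summing over $v$ shows that the sum $T$ of the Taylor series of the $\Delta_v$ is the asymptotic expansion of $p$. Its linear part is $\ell$.

**Reduction to one variable.** Let $\omega(t)=(p-\ell)(J_e+t,g_e+st)$. In the gas region $p-\ell=O(|x-x_e|^2)$, and above $g_\sigma$ the slope of $p-\ell$ in $g$ is $1+O(\delta)$. Therefore
$$\omega(t)=(1+O(\delta))\max(h(t),0)+O(t^2).\tag{16}$$
This is the mechanism behind (1): the boundary has the same singularity as the liquid pressure on the tangent.

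The function $\Omega(r)=r^2+\max_\pm\omega(\pm r)$ is convex and increasing, with $\Omega(0)=0$ and $\Omega(r)\ge r^2$. By (16), $\Omega=(1+O(\delta))H+O(r^2)$, and in particular $\Omega$ and $H$ are comparable. If $t$ is small and $|g-g_e-st|\le C_*|t|^2$, then $e_v(J_e+t,g)$ is at most
$$\varepsilon_v(|t|)=\exp\big[v\,\Omega(|t|)+Cv|t|^2-2d\kappa'v^{1/q}\big].$$

Fix any $L\ge1$. The rest of the argument uses only that
$$a_k=\sum_{v\ge0}[t^k]\,\eta_v(t),$$
where each $\eta_v$ is analytic on the disc $\{|t|\le Lr_k,\ \varepsilon_v(|t|)\le1\}$ and has the following two properties there.

(i) $|\eta_v|\le C\varepsilon_v(|t|)$ and $|\eta_0+\dots+\eta_v|\le C$.

(ii) For $v\ge1$,
$$\eta_v=\chi_v\sum_{|V|=v}w_Ve^{-\Phi_V}+O\big(\varepsilon_v(|t|)^2\big)+O\big(\varepsilon_v(0)\big),$$
with both error terms analytic and the sum evaluated at $(J_e+t,u_{v-1}(t))$. The functions $\chi_v$ and $u_{v-1}$ are analytic and real for real $t$, with $|\chi_v-1|\le1/2$ and $|u_{v-1}-g_e-st|\le C_*|t|^2$.

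For (A) and (B), let every $u_v$ be the series $u$ truncated at order $k$. We may take $C_*=\sum_{j\ge2}|m_j|(Lr_j)^{j-2}$, with $r_j=J_e$ for the finitely many small $j$. This sum is finite because $1/r_j$ grows at most polynomially. Then (15) gives (i) and (ii), with $\eta_0=0$, $\eta_v=\Delta_v(J_e+t,u_v(t))$ and $\chi_v=1$.

The upper bound in (A) follows from (i). Apply Cauchy's estimate at the radius $r=c_2r_k\min(1,k^{1/(d-1)}v^{-1/d})$. For small $c_2$, convexity of $\Omega$ gives $\varepsilon_v(r)\le\exp(-v^{1/q})$. Hence $|a_k|\le C\sum_v\exp(-v^{1/q})\,r^{-k}\le(C/r_k)^k$.

**A sign estimate.** Let $k$ be even and $X$ real. Let $\varphi$ be analytic for $|z|\le\bar z$ and real for real $z$, with $\varphi(0)=\varphi'(0)=0$ and $\bar z^2|\varphi''|\le\delta k$. We claim that, if $\delta$ is below an absolute constant,
$$|X|\bar z\ge(1+\delta)k\quad\Longrightarrow\quad[z^k]\,e^{Xz+\varphi(z)}\ge\tfrac12e^{-\delta k}X^k/k!\,.\tag{17}$$

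We may assume $X>0$. Put $F=Xz+\varphi$. Since $\bar zF'(\bar z)\ge k$, some $r\in(0,\bar z]$ has $rF'(r)=k$. The coefficient equals $e^{F(r)}r^{-k}$ times the average of $e^{G(\vartheta)}$ over $[-\pi,\pi]$, where $G=F(re^{i\vartheta})-F(r)-ik\vartheta$.

Now $G(0)=G'(0)=0$ and $|G''+ke^{i\vartheta}|\le3\delta k$. So $G$ differs from $G_0=k(e^{i\vartheta}-1-i\vartheta)$ by at most $\frac32\delta k\vartheta^2$. As ${\rm Re}\,G_0\le-2k\vartheta^2/\pi^2$, the averages of $e^G$ and $e^{G_0}$ differ by at most $C\delta k^{-1/2}$, with $C$ absolute. Both are real, and the second equals $k^ke^{-k}/k!\ge1/(e\sqrt k)$. Finally $e^{Xr}r^{-k}\ge(eX/k)^k$ and $|\varphi(r)|\le\delta k$. This proves (17).

**The $k$th coefficient.** Let $k\to\infty$ along a sequence of even integers, and let $t_k>0$ and $b=b_k\in[1,2]$ be given. Define $N=k/b$, and define $R$ by $(d-1)KR^{d-1}=N$. Assume that
$$t_k^2=o(\Omega(t_k)),\quad R^d\Omega(t_k)=(1+O(\delta))N,\quad\Omega(zt_k)\le(1+O(\delta))z^b\Omega(t_k),\tag{18}$$
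where the last condition holds on each compact set of $z>0$ once $k$ is large. By convexity of $\Omega$, $t_k$ and $r_k$ are then comparable. We shall prove that
$$a_kt_k^k=\exp N[1-q+O(\delta)].\tag{19}$$

Put $t=t_kz$ and $v=(yR)^d$, so that $2d\kappa v^{1/q}=qNy^{d-1}$. On compact sets of $z>0$,
$$\ln\varepsilon_v(zt_k)\le N\big[(1+O(\delta))y^dz^b-(1-\delta)qy^{d-1}\big].\tag{20}$$
Define two radii by
$$\bar z^{\,b}=(1-C_1\delta)\,q/y,\qquad z_y^b=(1-C_1\delta)\,y^{-d},$$
with $C_1(d)$ so large that the right side of (20) is negative at $(1+\delta)\bar z$. Let $y_0=q^{-1/(d-1)}$, and let $y_1=y_1(d)$ be large.

*Small droplets, $y\le y_0$.* Their sum is bounded on the disc of radius $\bar z(y_0)$. So they contribute at most $\exp N[-q\ln q+O(\delta)]$ to $a_kt_k^k$, and $q\ln q>q-1$.

*Large droplets, $y>y_1$.* At the radius $z=1/(4y)$, convexity gives $\Omega(zt_k)\le z\Omega(t_k)$, whence $\varepsilon_v\le\exp(-Ny^{d-1}/3)$. They contribute at most $C\sum_v\exp N[-y^{d-1}/3+2\ln4y]$, which is below $e^{-2N}$ if $y_1$ is large.

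*Intermediate droplets, $y_0<y\le y_1$.* Only polynomially many values of $v$ occur. The ratio $\lambda=z_y/\bar z=(qy^{d-1})^{-1/b}$ is at most 1, and (20) gives
$$\varepsilon_v(z_yt_k)\,z_y^{-k}\le\exp N[\Gamma(y)+O(\delta)],\qquad\Gamma(y)=1-qy^{d-1}+d\ln y .$$
The function $\Gamma$ has the unique maximum $\Gamma(1)=1-q$. Together with (i), this proves the upper bound in (19).

For the lower bound we use (ii). By Cauchy's estimate at $z_y$, its first error term contributes at most
$$\exp N\big[\Gamma(y)+1-qy^{d-1}+O(\delta)\big].\tag{21}$$
In the main term, expand $Z_{\rm liq}(V)$ as a sum over spin configurations $S$. Each summand is a positive constant times the exponential of
$$t\sum S_iS_j+u_{v-1}(t)\sum S_i^2-\ln Z(V^\circ)-\Phi_V+\ln\chi_v .$$
On $|z|\le(1+\delta)\bar z$ this differs from an affine function of $z$ by $O(vt_k^2+1)=o(N)$, by the derivative bounds preceding (14). Hence
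$$\chi_vw_Ve^{-\Phi_V}=\sum_S\pi_S\,e^{X_Sz+\varphi_S(z)},$$
with $\pi_S>0$, $X_S$ real, $\varphi_S(0)=\varphi_S'(0)=0$, and $\varphi_S''=o(N)$ uniformly on $|z|\le\bar z$. For real $z$ all terms are positive. Evaluating at $\pm z_y$ and using (8) and (13), we obtain
$$\sum_{|V|=v}\sum_S\pi_Se^{|X_S|z_y}\le e^{o(N)}\varepsilon_v(z_yt_k).$$

Terms with $|X_S|\bar z\ge(1+\delta)k$ contribute positively, by (17). For the others, apply Cauchy's estimate at $\bar z$ and use $|X_S|\bar z\le|X_S|z_y+(1-\lambda+\delta)k$. Together they contribute at most
$$\exp N\big[\Gamma(y)+b(1-\lambda+\ln\lambda)+O(\delta)\big]\tag{22}$$
in absolute value. Cauchy's estimate at $\bar z$ gives the same bound for the second error term in (ii), since $\varepsilon_v(0)\le\varepsilon_v(z_yt_k)$.

In (21) and (22), the terms added to $\Gamma$ are nonpositive for $y\ge y_0$ and strictly negative at $y=1$. By compactness in $y$ and $b$, there is $\gamma_d>0$, depending only on $d$, with the following property. All contributions not known to be positive, including those of small and large droplets, total at most $\exp N[1-q-\gamma_d+O(\delta)]$.

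It remains to find one large positive contribution. Let $V$ be the cube of side $\lceil R\rceil$, so that $y=1+o(1)$, and put $m(z)=\sum_S\pi_Se^{X_Sz}$. Since $k$ is even, we may suppose that the maximum defining $\Omega(t_k)$ is attained at $+t_k$. At $z=1$ we then have $p-\ell\ge\Omega(t_k)-Ct_k^2\gg t_k^2$, so this point lies in the liquid region. Now (11), (14) and (20) give
$$\ln m(1)\ge N[1-q-O(\delta)],\qquad\ln m(1\pm\sqrt\delta)\le N[1-q+O(\delta)]\pm\sqrt\delta\,k .$$

Give $S$ the probability $\pi_Se^{X_S}/m(1)$. By the exponential Chebyshev inequality, $|X_S-k|\le C(d)\sqrt\delta\,k$ with probability at least $1/2$. For such $S$ the estimate (17) applies, because $\bar z\ge\sqrt q-O(\delta)$. Also $X_S^k/k!\ge e^{X_S-O(\delta)k}$, by Stirling's formula. These terms therefore contribute at least $m(1)e^{-O(\delta)N}$. For $\delta\le\delta_0(d)$ this dominates all the errors, and (19) follows.

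**Choice of the scale.** Under (4), take $b=2-\alpha$ and $t_k$ as in (5). Then (18) follows from (16). Since $(q-1)/b=\theta$, (19) is statement (B).

For the lower bound in (A) there is no power law to use, so we select scales by the device known in function theory as Pólya peaks. Put $\psi(l)=\ln\Omega(e^{-l})+2l$. It is unbounded above by hypothesis, and $\psi(l)-l$ is nonincreasing by convexity of $\Omega$.

Choose $l_j'$ with $\psi(l_j')\ge j$, and let $l_j$ maximize $\psi(l)-(l-l_j')_+^2/j$. Then $\psi(l_j)\ge j$, so $l_j\to\infty$, and
$$\psi(l_j+l)\le\psi(l_j)+\alpha_jl+l^2/j,\qquad\alpha_j=2(l_j-l_j')_+/j\ge0 .$$
Letting $l\uparrow0$ shows that $\alpha_j\le1$. Set $b=2-\alpha_j$, let $k$ be the even integer nearest to $b[(d-1)K]^d\,\Omega(e^{-l_j})^{1-d}$, and put $t_k=e^{-l_j}$. Along a subsequence with distinct $k$, all of (18) holds. So (19) completes the proof of (A).

**The background of the box model.** Here the boundary obeys $g_\sigma+p_I=p$. Since $\rho_\gamma\ne1$, the equation
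$$M+p^{\rm reg}(t)+\xi=T(t,M)$$
has a unique formal solution $M(t,\xi)$ with $M(0,0)=g_e$. Truncating $T$ at any order and applying the implicit function theorem shows that $M(t,p^{\rm sing}(t))$ is the asymptotic expansion of $g_\sigma$. With $s=\partial_tM(0,0)$ we get $h\approx p^{\rm sing}/(1-\rho_\gamma)$, so (4) holds. It remains to represent $m_k$ by functions with the properties (i) and (ii).

Let $\tilde\Delta_v$ be $\Delta_v$ minus its Taylor polynomial of degree one at $x_e$. By (15), that polynomial and its gradient are $O(\varepsilon_v(0))$. Put $F_v=\ell+\tilde\Delta_1+\dots+\tilde\Delta_v$. Its second derivatives are those of $f(w^{\le v})$, so they are bounded on $D_v$, uniformly in $v$.

Take $C_*$ large and $t$ small with $\varepsilon_v(|t|)\le1$. Then $g\mapsto F_v(J_e+t,g)-p^{\rm reg}(t)$ maps the disc $|g-g_e-st|\le C_*|t|^2$ into itself. Its derivative is $\rho_\gamma+O(t)$, of modulus at most $1/4$. The fixed point $u_v(t)$ is therefore analytic, and real for real $t$. The Taylor coefficients of $F_v$ tend to those of $T$, so those of $u_v$ tend to the $m_k$.

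Set $\eta_0=u_0$ and $\eta_v=u_v-u_{v-1}$. Contraction gives $|\eta_v|\le2\sup_g|\tilde\Delta_v|\le C\varepsilon_v(|t|)$, which yields (i). Subtracting the two fixed-point equations gives
$$(1-\partial_gF_{v-1})\,\eta_v=\tilde\Delta_v+O\big(\varepsilon_v(|t|)^2\big),$$
evaluated at $u_{v-1}(t)$. By (15), this is (ii) with $\chi_v=(1-\partial_gF_{v-1})^{-1}$. The general part of (C) follows.

For $d=2$, Onsager's solution [16] reads
$$p_I'(J)=\coth2J\,\Big[1+\frac2\pi\,\zeta\,\mathbf K\big(\sqrt{1-\zeta^2}\big)\Big],\qquad\zeta=2\tanh^22J-1 .$$
Near $\zeta=0$, the elliptic integral is an analytic function plus an analytic multiple of $\ln|\zeta|$. Thus $p_I=p^{\rm reg}(t)+B(t)\ln|t|$, with $p^{\rm reg}$ and $B=-(4/\pi)t^2+\dots$ analytic. So $g_\sigma$ has a unique expansion in the terms $t^j(\ln|t|)^i$ with $2i\le j$, and $g_\sigma^{\rm reg}$ is its logarithm-free part. Equation (5) gives $t_k^2=(1+O(\delta))\pi K^2/(k\ln k)$, which proves (7).

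**Scope.** Our results leave the leading singularities found in [1,4] intact. What they rule out is a convergent description of the noncritical contributions. In fact the proof gives a criterion: $|a_k|^{1/k}=O(k^{1/[2(d-1)]})$ holds if and only if $H(r)=O(r^2)$.

Some things are not proved here. For the BEG model we have not shown that the curvature at its CEP is unbounded. That is the prediction (1), and it enters (A) and (B) as a hypothesis. For that model, (6) also does not say which of the two backgrounds diverges. For the box model in $d\ge3$, (C) assumes the stated singular form of the ordinary Ising pressure. Equation (7) is free of such assumptions. Nonsymmetric end points and moderate values of $K$ are not covered.
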